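# A short proof of the Boudreaux–Shafikov theorem on rationally convex totally real sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boudreaux and Shafikov proved that a compact regular totally real set in $\mathbb C^n$ is rationally convex if and only if it has a regular cover by manifolds isotropic for a Kähler form. We give a short direct proof whose only non-elementary ingredient is Hörmander's $L^2$ estimate, used once. In a separate section we show that every compact totally real set is regular, which answers a question of theirs.

## 1. Introduction

Smooth means $C^\infty$. Submanifolds of $\mathbb C^n$ are smooth and embedded, but need not be closed. We put $d^c=i(\bar\partial-\partial)$, so that $2\partial\varphi=d\varphi+i\,d^c\varphi$, and write psh for plurisubharmonic.

Let $S\subset\mathbb C^n$ be compact and nonempty. We use the definitions of [BS].

- $S$ is *rationally convex* if for every $a\notin S$ some polynomial vanishes at $a$ and nowhere on $S$.
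- $S$ is a *totally real set* if it is the zero set of a smooth nonnegative strictly psh function defined near $S$.
- A *cover* of $S$ is a finite family of totally real submanifolds $M_\alpha$ such that $S\cap U_\alpha\subset M_\alpha\subset U_\alpha$ for some open sets $U_\alpha$ covering $S$. Equivalently, the sets $S\cap M_\alpha$ are open in $S$ and cover it.
- A cover is *regular* if every nonempty intersection of its members is a submanifold. The set $S$ is *regular* if it has a regular cover.

A submanifold is *isotropic* for a 2-form if the form pulls back to zero on it.

**Theorem 1** (Boudreaux–Shafikov [BS, Theorem 1.1]). *For a compact regular totally real set $S\subset\mathbb C^n$, the following are equivalent.*

(i) *$S$ is rationally convex.*

(ii) *There are a smooth strictly psh function $\varphi:\mathbb C^n\to\mathbb R$ and a finite regular cover of $S$ by totally real manifolds that are isotropic for $dd^c\varphi$.*

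### Previous work

For compact manifolds, Theorem 1 is due to Duval and Sibony [DS], following Duval's work on surfaces [D]. Guedj [Gu] extended that case to projective and Stein manifolds, and Gayet [Ga] treated Lagrangian immersions with transverse self-intersections. Related criteria for sublevel sets of strictly psh functions appear in [N, BGS, Sh].

To our knowledge, the only proof of Theorem 1 is that of [BS]. It has four stages for (ii)⇒(i).

1. Surgery and transversality enlarge $S$ to a Whitney stratified totally real set. Triangulation shows that this set is a neighbourhood retract.
2. The potential $\varphi$ is perturbed to make the periods of $d^c\varphi$ on this set rational multiples of $2\pi$.
3. Almost holomorphic extensions are constructed and patched, $\varphi$ is modified again, and a $\bar\partial$-equation is solved on shrinking tubes.
4. A lemma of [DS], resting on a second $\bar\partial$-problem, gives the conclusion.

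The converse uses the same enlargement and another theorem of [DS].

### What is new

Sections 2 and 3 prove Theorem 1 without any of these stages.

For (ii)⇒(i), we write down the separating function as a finite sum of peak functions centred on $S$. Peak functions are standard (see Tian [T]). The idea of adding them with matched phases along an isotropic submanifold comes from Auroux, Gayet and Mohsen [AGM], who used it to prove a symplectic analogue of the Duval–Sibony theorem. See [PT, Theorem 3.3] for Auroux's extension to two cleanly intersecting submanifolds.

Our observation is that the summation needs only an estimate on pairs of nearby points of $S$, and that the phase may be *discontinuous*. Regularity of the cover gives a phase with finitely many jump sizes, and Dirichlet's approximation theorem makes the jumps harmless. Neither $S$ nor $\varphi$ is modified.

For (i)⇒(ii), we observe that a weighted sum of squared distances to the members of a regular cover already vanishes on another regular cover. Its extension to a global potential is the standard argument, as in [DS].

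Boudreaux and Shafikov ask whether there are totally real sets that are not regular. Section 4 shows that there are none. Call a cover *nested* if its members $\Sigma_s$ have distinct dimensions $s$, and $\Sigma_s\cap\Sigma_{s'}$ is open in $\Sigma_s$ whenever $s<s'$. A nested cover is regular.

**Theorem 2.** *Every compact totally real set in $\mathbb C^n$ has a nested cover. Theorem 1 therefore holds for all compact totally real sets. Moreover, the cover in* (ii) *can be chosen nested.*

Theorem 2 is not used in the proof of Theorem 1.

### The analytic tool

**Hörmander's theorem** [H, Theorem 4.4.2]. *Let $\Psi$ be psh on $\mathbb C^n$, and let $\beta$ be a $\bar\partial$-closed $(0,1)$-form with $\int|\beta|^2e^{-\Psi}<\infty$. Then there is $u\in L^2_{\rm loc}$ with $\bar\partial u=\beta$ and*
$$\int_{\mathbb C^n}\frac{|u|^2e^{-\Psi}}{(1+|\zeta|^2)^2}\le\int_{\mathbb C^n}|\beta|^2e^{-\Psi}.$$

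## 2. Proof of (ii)⇒(i)

Fix $a\notin S$. All estimates in this section are uniform in $p,z\in S$.

Let subscripts on $\varphi$ denote complex partial derivatives. The Levi polynomial and the Levi form of $\varphi$ at $p$ are
$$Q_p(p+w)=\varphi(p)+2\sum_\mu\varphi_\mu(p)w_\mu+\sum_{\mu,\nu}\varphi_{\mu\nu}(p)w_\mu w_\nu,\qquad L_p(w)=\sum_{\mu,\nu}\varphi_{\mu\bar\nu}(p)w_\mu\bar w_\nu .$$
Taylor's formula reads $\varphi(p+w)=\operatorname{Re}Q_p(p+w)+L_p(w)+O(|w|^3)$. Since $L_p$ is positive definite and $S$ is compact, there is $c>0$ such that
$$\operatorname{Re}Q_p(\zeta)-\varphi(\zeta)\le-c|\zeta-p|^2\qquad(p\in S,\ |\zeta-p|\le c).\tag{1}$$

Let $k$ be a large integer and put $r=k^{-2/5}$. Thus $kr^2=k^{1/5}\to\infty$, while $kr^3\to0$. We write $O(k^{-\infty})$ for a quantity that is $O(k^{-N})$ for every $N$.

### Peak functions

**Lemma 1.** *For large $k$ and every $p\in S$, there is an entire function $f_p$ with $f_p(a)=0$ such that, for $z\in S$,*
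$$e^{-k\varphi(z)}f_p(z)=\begin{cases}e^{k(Q_p(z)-\varphi(z))}+O(k^{-\infty}),&|z-p|\le2r,\\ O(k^{-\infty}),&|z-p|>2r.\end{cases}$$

*Proof.* Fix a smooth cutoff $0\le\chi\le1$ supported in the ball $B(0,4)$ and equal to $1$ on $B(0,3)$. Put
$$v(\zeta)=\chi\big((\zeta-p)/r\big)\,e^{kQ_p(\zeta)}.$$
For large $k$, all these functions are supported in a fixed compact set not containing $a$. By (1),
$$|v|e^{-k\varphi}\le e^{-ck^{1/5}}\ \text{ outside }B(p,r),\qquad |\bar\partial v|e^{-k\varphi}\le Cr^{-1}e^{-ck^{1/5}}\ \text{ everywhere}.$$
Hörmander's theorem with $\Psi=2k\varphi+2n\log|\zeta-a|$ gives $u$ with $\bar\partial u=\bar\partial v$ and
$$\int_{\mathbb C^n}\frac{|u|^2e^{-2k\varphi}}{|\zeta-a|^{2n}(1+|\zeta|^2)^2}=O(k^{-\infty}).$$
The function $f_p=v-u$ is entire. It equals $-u$ near $a$, where $|\zeta-a|^{-2n}$ is not integrable. Hence $f_p(a)=0$.

Let $z\in S$ and $B=B(z,1/k)$.

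- If $|z-p|\le2r$, put $h=f_p-e^{kQ_p}$. Then $B\subset B(p,3r)$, so $h=-u$ on $B$.
- Otherwise put $h=f_p=v-u$. In this case $B$ misses $B(p,r)$.

In both cases $h$ is entire and $\int_B|h|^2e^{-2k\varphi}=O(k^{-\infty})$. Since $k\varphi$ varies by $O(1)$ on $B$, the mean value inequality gives
$$|h(z)|^2e^{-2k\varphi(z)}\le Ck^{2n}\int_B|h|^2e^{-2k\varphi}=O(k^{-\infty}).\qquad\square$$

### Phases

The next lemma is the only place where the cover is used.

**Lemma 2.** *There are a function $g:S\to\mathbb R$, not necessarily continuous, and a finite set $A\subset\mathbb R$ with the following property. For all sufficiently close $p,z\in S$ there is $t\in A$ such that*
$$Q_p(z)+ig(p)-\varphi(z)-ig(z)=-L_p(z-p)+it+O(|z-p|^3).\tag{2}$$

*Proof.* Around each point of $S$, choose an open coordinate ball $N$ in a member of the cover, and a smaller closed coordinate ball $D\subset N$. Then $D$ contains a neighbourhood of that point in $S$. By compactness and the Lebesgue number lemma, there are finitely many such pairs $D_j\subset N_j$ such that any two sufficiently close points of $S$ lie in a common $D_j$.

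By isotropy, $d^c\varphi$ is closed on $N_j$. So $d^c\varphi=dg_j$ on $N_j$ for some smooth $g_j:N_j\to\mathbb R$. By regularity, $N_l\cap N_j$ is a submanifold or is empty. On it, $g_l-g_j$ has zero differential and is therefore locally constant. Hence $g_l-g_j$ takes finitely many values on the compact set $D_l\cap D_j$.

Let $A_0$ be the finite set of all these values, over all $j$ and $l$, and let $A=A_0-A_0$. For $p\in S$ define $g(p)=g_l(p)$, where $l$ is the least index with $p\in D_l$. Then $g-g_j$ takes values in $A_0$ on $S\cap D_j$. It therefore suffices to prove (2) for $p,z\in S\cap D_j$, with $g_j$ in place of $g$ and with $t=0$.

Put $w=z-p$, and let $\gamma:[0,1]\to D_j$ be the path from $p$ to $z$ that is affine in the coordinates. The chart is smooth and bi-Lipschitz on $D_j$, so $\gamma''=O(|w|^2)$. Since $\int_0^1\gamma'=w$, we get
$$\gamma'(\tau)=w+O(|w|^2),\qquad\gamma(\tau)-p=\tau w+O(|w|^2).$$
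As forms on $N_j$,
$$d(\varphi+ig_j-Q_p)=2\partial\varphi-dQ_p=2\sum_{\mu,\nu}\varphi_{\mu\bar\nu}(p)\,\overline{(\zeta_\nu-p_\nu)}\,d\zeta_\mu+O(|\zeta-p|^2),$$
where the second equality is Taylor's formula for $\varphi_\mu$. Integrating along $\gamma$ and using $Q_p(p)=\varphi(p)$ gives
$$\varphi(z)+ig_j(z)-Q_p(z)-ig_j(p)=\int_0^12\tau L_p(w)\,d\tau+O(|w|^3)=L_p(w)+O(|w|^3).\qquad\square$$

### The sum

Since $A$ is finite, there is a sequence of integers $k\to\infty$ along which $e^{ikt}\to1$ for every $t\in A$. This is Dirichlet's theorem. To see it directly, choose integers $m_1<m_2<\cdots$ with gaps tending to infinity such that the points $(e^{im_jt})_{t\in A}$ converge in the compact torus, and take $k=m_{j+1}-m_j$.

For such $k$, let $E$ be a maximal subset of $S$ whose points are at mutual distance at least $1/k$. Then $E$ has $O(k^{2n})$ points, and every point of $S$ is within $1/k$ of $E$. Define
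$$F=\sum_{p\in E}e^{ikg(p)}f_p .$$
This function is entire, and $F(a)=0$. Since $kr^3\to0$ and $e^{ikt}\to1$, Lemmas 1 and 2 give, for $z\in S$,
$$e^{-k(\varphi(z)+ig(z))}F(z)=\sum_{\substack{p\in E\\|z-p|\le2r}}e^{-kL_p(z-p)}\big(1+o(1)\big)+O(k^{-\infty}),$$
with $o(1)$ uniform in $p$ and $z$.

For large $k$, every term of the sum has positive real part. At least one term has $|z-p|\le1/k$, and that term equals $1+o(1)$. So for large $k$ the right side has real part at least $1/2$ on all of $S$, and $F$ has no zero on $S$.

A Taylor polynomial of $F$ at $a$ of sufficiently high degree then vanishes at $a$ and nowhere on $S$. This proves (i). $\square$

## 3. Proof of (i)⇒(ii)

### A potential near $S$

Let $\{M_\alpha\}$ be a regular cover of $S$, with its open sets $U_\alpha$. Shrink $U_\alpha$ around $M_\alpha$ so that $\rho_\alpha=\operatorname{dist}(\cdot,M_\alpha)^2$ is smooth on $U_\alpha$. At a point $p\in M_\alpha$, both $\rho_\alpha$ and $d\rho_\alpha$ vanish, and the Levi form of $\rho_\alpha$ is
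$$w\mapsto\tfrac12\big(\operatorname{dist}(w,T_pM_\alpha)^2+\operatorname{dist}(iw,T_pM_\alpha)^2\big).$$
This is positive definite because $M_\alpha$ is totally real.

Choose nonnegative $\chi_\alpha\in C_c^\infty(U_\alpha)$ with $\sum\chi_\alpha>0$ on $S$, and put
$$\rho=\sum_\alpha\chi_\alpha\rho_\alpha\in C_c^\infty(\mathbb C^n).$$
At points of $S$ we have $dd^c\rho=\sum\chi_\alpha\,dd^c\rho_\alpha>0$. So $\rho$ is strictly psh on an open set $V\supset S$.

### A global potential

Fix a smooth convex function $\kappa$ on $\mathbb R$ with $\kappa(x)=\max(x,0)$ for $|x|\ge1$. The regularized maximum $m(x,y)=y+\kappa(x-y)$ is convex and nondecreasing in each variable.

For $a\notin S$, take a polynomial $P$ that vanishes at $a$ and nowhere on $S$. Scale it so that $\log|P|>|z|^2+1$ on $S$. Then
$$\psi_a=m\big(\log|P|,\,|z|^2\big)$$
is smooth and psh on $\mathbb C^n$. Near $S$ it equals the pluriharmonic function $\log|P|$. It equals $|z|^2$ near the zeros of $P$, in particular near $a$, and also outside a compact set.

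By compactness, some finite sum $\psi$ of the $\psi_a$ is strictly psh at every point of $\mathbb C^n\setminus V$. It is pluriharmonic on an open set $W\supset S$. Since $\rho$ has compact support,
$$\varphi=\rho+C\psi$$
is strictly psh on $\mathbb C^n$ for large $C$. Moreover, $dd^c\varphi=dd^c\rho$ on $W$.

### The isotropic cover

For $p\in S$, let $I(p)=\{\alpha:p\in\operatorname{supp}\chi_\alpha\}$, which is nonempty. Choose an open ball $B_p\subset W$ about $p$ that misses $\operatorname{supp}\chi_\alpha$ for all $\alpha\notin I(p)$, and put
$$N_p=B_p\cap\bigcap_{\alpha\in I(p)}M_\alpha .$$
By regularity, $N_p$ is a submanifold, and so is every nonempty finite intersection of such sets. Each $N_p$ is totally real, contains $p$, and meets $S$ in an open subset of $S$. Hence finitely many of the $N_p$ form a regular cover of $S$.

On $B_p$ we have $\rho=\sum_{\alpha\in I(p)}\chi_\alpha\rho_\alpha$. Thus all first derivatives of $\rho$, and hence $d^c\rho$, vanish at every point of $N_p$. If $\iota$ is the inclusion of $N_p$, then
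$$\iota^*dd^c\varphi=d(\iota^*d^c\rho)=0 .$$
This proves (ii) and completes the proof of Theorem 1. $\square$

## 4. Every totally real set is regular

We now prove Theorem 2. Nested covers were derived from regular ones in [BS]. Similar families occur in the work of Fornæss and Henriksen on peak sets [FH]. Facts (a) and (b) below are essentially the argument of Harvey and Wells [HW].

Let $S=\rho^{-1}(0)$, where $\rho\ge0$ is smooth and strictly psh. For $p\in S$, let $T_p$ be the common kernel of the differentials at $p$ of all smooth real function germs vanishing on $S$. Put $\nu(p)=\dim T_p$.

**(a)** *$T_p$ is totally real.* The first derivatives of $\rho$ vanish on $S$. So $T_p$ lies in the kernel of the real Hessian of $\rho$, which contains no complex line.

**(b)** *Near $p$, the set $S$ lies in a submanifold $M$ of dimension $\nu(p)$.* Take the common zero set of $2n-\nu(p)$ of the above germs with independent differentials. For $q\in S$ near $p$ we have $T_q\subset T_qM$. Hence $\nu$ is upper semicontinuous, and $T_q=T_qM$ if $\nu(q)=\nu(p)$.

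**(c)** *If a smooth map $R:\mathbb C^n\to\mathbb C^n$ fixes $S$ pointwise, then $dR_p$ is the identity on $T_p$.* Indeed, the real components of $R-\mathrm{id}$ vanish on $S$.

A *patch* is a pair $(M,K)$, where $K\subset S$ is compact and $M$ is a totally real submanifold of pure dimension containing a neighbourhood of $K$ in $S$. Consider lists of patches $(M_j,K_j)_{j\le m}$ with nonincreasing dimensions. Call such a list *compatible* if, whenever $\dim M_l\le\dim M_j$, the germ of $M_l$ lies in $M_j$ at each point of $K_j\cap K_l$.

For a compatible list, compactness shows that sufficiently small open neighbourhoods $U_j\subset\mathbb C^n$ of the $K_j$ satisfy
$$S\cap U_j\subset M_j,\qquad M_l\cap U_l\cap U_j\subset M_j\quad\text{if }\dim M_l\le\dim M_j.\tag{3}$$
In particular, the list stays compatible when each $K_j$ is enlarged to a small compact neighbourhood in $S$.

**Lemma 3.** *Let $(M_j,K_j)_{j\le m}$ be compatible. Let $K\subset S$ be compact, and let $M$ be a submanifold of dimension $s$ containing a neighbourhood of $K$ in $S$. Suppose that $T_qM=T_q$ for all $q\in K$, and that $s\le\dim M_j$ for all $j$. Then the list extends to a compatible list by a patch $(M_{m+1},K)$ of dimension $s$.*

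*Proof.* Let $\pi_j$ be a smooth retraction of a tubular neighbourhood of $M_j$ onto $M_j$. Choose a cutoff $\chi_j$ equal to $1$ near $K_j$, with compact support in the intersection of that neighbourhood with $U_j$. Put
$$R_j=\mathrm{id}+\chi_j\,(\pi_j-\mathrm{id}),\qquad R=R_1\circ\cdots\circ R_m .$$
The map $R_j$ fixes every point of $M_j$ and every point outside $U_j$. By (3), it fixes $S$ pointwise, and also $M_l\cap U_l$ for every $l>j$.

It follows that $R$ maps a neighbourhood of $K_l$ into $M_l$. Indeed, if $z$ is close to $K_l$, then so is $z'=R_{l+1}\circ\cdots\circ R_m(z)$. Thus $R_l(z')=\pi_l(z')$ lies in $M_l\cap U_l$, and the remaining maps fix this point.

The restriction $R|_M$ is injective on $K$, and by (c) it is an immersion at each point of $K$. It therefore embeds a neighbourhood $M'$ of $K$ in $M$. Put $M_{m+1}=R(M')$. This manifold contains $S\cap M'$. Its tangent space at $q\in K$ is $T_q$, so by (a) it is totally real if $M'$ is small enough.

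At each point of $K\cap K_l$, the germ of $M_{m+1}$ lies in $M_l$. If the two dimensions are equal, the germs coincide. So the extended list is compatible. $\square$

*Proof of Theorem 2.* By descending induction on $s$, we construct a compatible list of patches of dimensions at least $s$ such that $\bigcup K_j$ contains a neighbourhood of $\{\nu\ge s\}$ in $S$. For $s=n+1$ the empty list works, by (a).

Suppose the list for $s+1$ is given. Let $O\subset\bigcup K_j$ be open in $S$ and contain $\{\nu\ge s+1\}$. The set $\{\nu\ge s\}\setminus O$ is compact, and $\nu=s$ on it. By (b), it is a finite union of compact sets $K$ to which Lemma 3 applies with dimension $s$. Add these one at a time, and then enlarge all the $K_j$ slightly. This gives the list for $s$.

For $s=0$ the sets $K_j$ cover $S$. With $U_j$ as in (3), put
$$\Sigma_s=\bigcup_{\dim M_j=s}(M_j\cap U_j),\qquad \Omega_s=\bigcup_{\dim M_j=s}U_j .$$
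By (3), $\Sigma_s\cap U_j=M_j\cap U_j$ whenever $\dim M_j=s$. So $\Sigma_s$ is a totally real submanifold. Also by (3),
$$S\cap\Omega_s\subset\Sigma_s\subset\Omega_s,\qquad \Sigma_s\cap\Sigma_{s'}=\Sigma_s\cap\Omega_{s'}\quad(s<s').$$
Hence the nonempty $\Sigma_s$ form a nested cover.

Finally, if $S$ is rationally convex, apply Section 3 to this cover. Each $N_p$ is an open subset of one of the $\Sigma_s$. Taking the union of the $N_p$ of each dimension gives a nested isotropic cover. $\square$
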